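\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title[The semi-ordinary $p$-stabilization of Siegel Eisenstein series]
{A short proof of the semi-ordinary $p$-stabilization of Siegel Eisenstein series and of its $p$-adic interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

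\begin{document}

\begin{abstract}
Kawamura showed that an explicit polynomial in the operator $U_p$ removes the $p$-factor from every Fourier coefficient of a Siegel Eisenstein series, and that the resulting forms lie in a $\Lambda$-adic family with classical specializations. We prove the first result by one count of symmetric matrices modulo $p$: after stabilization the $p$-factor does not depend on the Fourier index, so it can be read off at the index $0$. The second result follows from one Fourier expansion, valid for all Dirichlet characters. Neither recursion formulas in the genus nor overconvergent forms are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $M$, and let $\kappa\ge2$ be an integer with $\chi(-1)=(-1)^\kappa$. Consider the Eisenstein series
\begin{equation}\label{eq:genus1}
E^{(1)}_{\kappa,\chi}=\frac{L(1-\kappa,\chi)}{2}+\sum_{m\ge1}\Bigl(\sum_{d\mid m}\chi(d)d^{\kappa-1}\Bigr)q^m .
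\end{equation}
Fix a prime $p\nmid M$ and write $\lambda=\chi(p)p^{\kappa-1}$. The $p$-factor of the $m$-th coefficient is $1+\lambda+\dots+\lambda^{\mathrm{val}_p(m)}$ for $m>0$, and $(1-\lambda)^{-1}$ for $m=0$. The operator $U_p-\lambda$ turns each of these factors into $1$. What is left varies $p$-adically with $\kappa$, as Serre \cite{Se} observed, and leads to the $\Lambda$-adic Eisenstein series of Hida and Wiles \cite{Hi,Wi}.

Kawamura \cite{Kaw} extended this picture to $\Sp(2n)$. His Theorem 4.2 computes the Fourier expansion of a $p$-stabilization $(E^{(n)}_{\kappa,\chi})^*$. His Theorem 4.4 interpolates these forms, and his Theorem 5.4 shows that the arithmetic specializations of the family are classical. We prove these three theorems as Theorems \ref{thm:stab}, \ref{thm:interp} and \ref{thm:family} below.

In \cite{Kaw}, the stabilization formula rests on the rationality theorems of Kitaoka \cite{Ki2} and B\"ocherer--Sato \cite{BS}, followed by an induction on the rank of the Fourier index through Katsurada's recursion formulas \cite{Kat}. Classicality rests on Takemori's Fourier expansion \cite{Ta} and, for characters quadratic at $p$, on the theorems of Pilloni \cite{Pi} and Bijakowski--Pilloni--Stroh \cite{BPS}. There are two other closely related approaches. Takemori, who also treats quadratic characters and constructs a $\Lambda$-adic series, uses the explicit local functional equation of Ikeda \cite{Ik}. B\"ocherer, Gunji and Kikuta \cite{BGK} treat odd prime level with trivial or quadratic character, using Gunji's explicit global functional equation \cite{G1}.

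Our proof of the stabilization formula is Lemma \ref{lem:key}. We split the Siegel series into $n+1$ partial sums on which $U_p$ acts triangularly, the first of them being the constant $1$. The stabilizing polynomial therefore produces a constant function of the index $T$, and we evaluate this function at $T=0$. Singular $T$ and the prime $2$ need no separate treatment. A reader who grants the known expansion of the unstabilized series, Proposition \ref{prop:exp}\,(II), can pass from its statement directly to \S3.

We prove that expansion as well, because the same calculation gives classicality. It uses three general facts about Eisenstein series, stated in \S2, and involves no Whittaker integral or gamma factor at a ramified prime. The only other substantial input is the Kubota--Leopoldt $L$-function. The argument gives classicality for $\kappa>n/2+1$ and all $p$, whereas \cite[Theorem 5.4]{Kaw} assumes $\kappa>n(n+1)/2$ and $p$ odd. Remarks \ref{rem:credit1} and \ref{rem:credit2} say which ideas come from earlier work.

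\begin{notation}
We fix $n\ge1$ and put $\rho=(n+1)/2$. Points of the Siegel upper half-space are written $Z=x+\sqrt{-1}\,y$. Let $\Sym_n^*(\Z)$ be the set of half-integral symmetric matrices. Put $e(z)=\exp(2\pi\sqrt{-1}\,z)$ and $\bq^T=e(\tr\,TZ)$. For a prime $l$, let $e_l$ be the character of $\Q_l/\Z_l$ that agrees with $e$ on $\Z[1/l]$.

A Dirichlet character $\psi$ modulo $N$ is a function on $\Z$ that vanishes at the integers not prime to $N$. Products of characters are taken pointwise, and $L(s,\psi)=\sum_{m\ge1}\psi(m)m^{-s}$. The symbol $L^{\{p\}}$ means that the Euler factor at $p$ is omitted. We write $\mathscr{M}_\kappa(\Gamma_0(N),\psi)$ for the space of holomorphic Siegel modular forms of genus $n$ and weight $\kappa$ on which $\left[\begin{smallmatrix}*&*\\ C&D\end{smallmatrix}\right]\in\Gamma_0(N)$ acts by $\psi(\det D)$.

We call $\psi$ \emph{admissible} if $N$ is odd and $\psi^2$ is primitive modulo $N$. Equivalently, either $N=1$, or $N>1$ is odd, $\psi$ is primitive, and $\psi^2$ is non-trivial at every prime dividing $N$. This is the standing hypothesis of \cite{Kaw}.

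Given a prime $p$, we fix embeddings of $\overline{\Q}$ in $\C$ and $\overline{\Q}_p$. Put $\bp=4$ if $p=2$ and $\bp=p$ otherwise, and put $u=1+\bp$. The Teichm\"uller character $\omega$ and all its powers are taken modulo $\bp$. A character $\varepsilon$ of $1+\bp\Z_p$ of order $p^m$ is viewed as an even Dirichlet character modulo $\bp p^m$.
\end{notation}

\section{Siegel Eisenstein series and their Fourier coefficients}

Let $\psi$ be any character modulo $N$, and let $\kappa>n/2+1$ be an integer with $\psi(-1)=(-1)^\kappa$. A \emph{pair} over a ring is the lower block row $(C,D)$ of a symplectic matrix of size $2n$ over that ring. Sums over $(C,D)$ run over the pairs over $\Z$, modulo left multiplication by $\GL(n,\Z)$. For $\kappa>n+1$ the Siegel Eisenstein series is
\[
E^{(n)}_{\kappa,\psi}(Z)=2^{-[(n+1)/2]}L(1-\kappa,\psi)\prod_{i=1}^{[n/2]}L(1-2\kappa+2i,\psi^2)
\sum_{\substack{(C,D)\\ C\equiv0\bmod N}}\overline{\psi}(\det D)\det(CZ+D)^{-\kappa}.
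\]

Every $T\in\Sym_n^*(\Z)$ is $\GL(n,\Z)$-equivalent to $T'\oplus0_{n-r}$, where $T'$ is nondegenerate of size $r=\mathrm{rank}\,T$. We keep this meaning of $r$ and $T'$ throughout. Put $\mathfrak{D}_{T'}=2^{2[r/2]}\det T'$, which is $1$ for $r=0$. For even $r$, write $(-1)^{r/2}\mathfrak{D}_{T'}=\mathfrak{d}_{T'}\mathfrak{f}_{T'}^2$ with $\mathfrak{d}_{T'}$ a fundamental discriminant or $1$, and put $\xi_T=\bigl(\frac{\mathfrak{d}_{T'}}{\cdot}\bigr)$. For odd $r$, we set $\xi_T(l)=0$ for all primes $l$, and \emph{every $L$-function involving $\xi_T$ is read as $1$}.

The Siegel series of $T$ at a prime $l$ is
\[
b_l(T;X)=\sum_{R\in\Sym_n(\Q_l)/\Sym_n(\Z_l)}e_l(\tr\,TR)\,X^{v(R)},\qquad
l^{v(R)}=[\Z_l^n+\Z_l^nR:\Z_l^n].
\]

\begin{fact}[{\cite{Ki1}; \cite[Theorem 3.2, Proposition 3.6]{S3}; see also \cite{Kat}}]\label{fact:siegel}
For every $T$ one has $b_l(T;X)=\gamma_l(X)Q_l(T;X)$, where
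\[
\gamma_l(X)=(1-X)\prod_{i=1}^{[n/2]}(1-l^{2i}X^2),\qquad
Q_l(T;X)=\frac{F_l(T';l^{n-r}X)}{(1-\xi_T(l)l^{n-r/2}X)\prod_{i=[r/2]+1}^{[n/2]}(1-l^{2n-2i+1}X^2)}.
\]
Here $F_l(T';X)\in\Z[X]$ has constant term $1$ and does not depend on $n$. It equals $1$ unless $l\mid\mathfrak{f}_{T'}$ (for even $r$) or $l\mid\mathfrak{D}_{T'}$ (for odd $r$).
\end{fact}

The next fact is the archimedean counterpart. Put $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$.

\begin{fact}[{\cite[Theorem 4.2, (4.34K), (4.35K)]{S1}}]\label{fact:xi}
Suppose that $T$ has $\nu$ negative eigenvalues. For $\mathrm{Re}(\alpha+\beta)>n$,
\begin{align*}
\Xi(y,T;\alpha,\beta)&:=\int_{\Sym_n(\R)}e(-\tr\,Tx)\det(y-\sqrt{-1}\,x)^{-\alpha}\det(y+\sqrt{-1}\,x)^{-\beta}\,dx\\
&=\frac{\Gamma_{n-r}(\alpha+\beta-\rho)}{\Gamma_{n-r+\nu}(\beta)}\,h(y,T;\alpha,\beta),
\end{align*}
with $h$ entire in $(\alpha,\beta)$. If $\nu=0$, then $h(y,T;\rho,\beta)=2^n\pi^{n\rho}\,\Gamma_n(\rho)^{-1}\det(2y)^{-\beta}e^{-2\pi\tr\,Ty}$.
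\end{fact}

Let $I(\psi)$ be the space of functions $\phi$ on the pairs over $\Z/N\Z$ such that $\phi(VC,VD)=\psi(\det V)\phi(C,D)$ for all invertible $V$. For $\phi\in I(\psi)$ and $\kappa+2\,\mathrm{Re}(s)>n+1$, put
\[
E(Z,s;\phi)=(\det y)^s\sum_{(C,D)}\phi(C,D)\det(CZ+D)^{-\kappa}\,|\det(CZ+D)|^{-2s}.
\]
Let $E'(Z,s;\phi)$ be the subseries with $\det C\neq0$, and put $s_0=\rho-\kappa$. Langlands' theorem takes the following form, in which $\mathbf{M}(s)$ is the standard intertwining operator.

\begin{fact}[{\cite{La}; \cite[IV.1]{MW}}]\label{fact:langlands}
The series $E(Z,s;\phi)$ continues meromorphically to $s\in\C$, as a family of smooth functions of $Z$, and
\[
E(Z,s;\phi)=E(Z,s_0-s;\mathbf{M}(s)\phi).
\]
Here $\mathbf{M}(s):I(\psi)\to I(\overline\psi)$ is meromorphic in $s$ and commutes with right translation by $\Sp(2n,\Z/N\Z)$. By the definition of $\mathbf{M}(s)$, the $0$-th Fourier coefficient of $E'(Z,s;\phi)$ is $(\mathbf{M}(s)\phi)(0_n,1_n)\,(\det y)^{s_0-s}$.
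\end{fact}

By Fact \ref{fact:siegel}, the Euler product $\prod_lQ_l(T;\psi(l)l^{k-n-1})$, convergent for $\mathrm{Re}(k)<0$, continues to
\begin{equation}\label{eq:Z}
\mathcal{Z}_\psi(T;k)=L(1-k+r/2,\xi_T\psi)\prod_{i=[r/2]+1}^{[n/2]}L(1-2k+2i,\psi^2)\prod_{l\nmid N}F_l(T';\psi(l)l^{k-r-1}).
\end{equation}
This function is holomorphic at $k=\kappa$. Put $\delta(r)=[(n+1)/2]-[(r+1)/2]$, and define the formal series
\[
G_{\kappa,\psi}=\sum_{T\ge0}A_{\kappa,\psi}(T)\,\bq^T,\qquad A_{\kappa,\psi}(T)=2^{-\delta(r)}\mathcal{Z}_\psi(T;\kappa).
\]
Its constant term is the normalizing factor in the definition of $E^{(n)}_{\kappa,\psi}$, and is not zero.

\begin{prop}\label{prop:exp}\leavevmode
\begin{itemize}
\item[(I)] If $N>1$, then $G_{\kappa,\psi}\in\mathscr{M}_\kappa(\Gamma_0(N),\psi)$, and it is an eigenform of the Hecke operators prime to $N$.
\item[(II)] If $\psi$ is admissible and $\kappa>n+1$, then $E^{(n)}_{\kappa,\psi}=G_{\kappa,\psi}$.
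\end{itemize}
\end{prop}

\begin{proof}
Put $\phi_0(C,D)=\psi(\det C)$ and $\Delta(s)=L(\kappa+2s,\psi)\prod_{i=1}^{[n/2]}L(2\kappa+4s-2i,\psi^2)$. The map $(C,D)\mapsto C^{-1}D$ identifies the classes of pairs having $\det C\ne0$ with $\Sym_n(\Q)$. Under it, $|\det C|$ is the product of the local indices $l^{v(R)}$ of $R=C^{-1}D$. Unfolding therefore shows that the coefficient of $e(\tr\,Tx)$ in $E'(Z,s;\phi_0)$ is
\[
(\sqrt{-1})^{-n\kappa}(\det y)^s\,\Xi(y,T;\kappa+s,s)\prod_lb_l(T;\psi(l)l^{-\kappa-2s}).
\]
Multiplication by $\Delta(s)$ cancels the factors $\gamma_l$. So, with $s=s_0+t$, the coefficient in $\Delta(s)E'(Z,s;\phi_0)$ is
\[
a_T(t)=(\sqrt{-1})^{-n\kappa}(\det y)^{s_0+t}\,h(y,T;\rho+t,s_0+t)\,
\frac{\Gamma_{n-r}(s_0+2t)}{\Gamma_{n-r+\nu}(s_0+t)}\,\mathcal{Z}_\psi(T;\kappa-2t).
\]
The numbers $s_0-j/2$ with $0\le j<n-r$ are negative, and exactly $\delta(r)$ of them are integers. Hence $\Gamma_{n-r}(s_0+2t)/\Gamma_{n-r}(s_0+t)$ tends to $2^{-\delta(r)}$ as $t\to0$.

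If $\nu>0$, the denominator has the further factors $\Gamma((r+1-j)/2-\kappa+t)$ for $0\le j<\nu$. One of these has a pole at $t=0$, unless $\nu=1$ and $r$ is even. In that case $\xi_T\psi(-1)=(-1)^{\kappa-r/2+1}$ and $\kappa-r/2\ge2$, so $L(1-\kappa+r/2,\xi_T\psi)=0$. Thus every $a_T$ is holomorphic at $0$, and
\begin{equation}\label{eq:coeff}
a_T(0)=\begin{cases}c_0\,A_{\kappa,\psi}(T)\,e^{-2\pi\tr\,Ty}&\text{if }T\ge0,\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $c_0\neq0$ depends only on $n$ and $\kappa$.

\smallskip
(I) Since $N>1$, we have $E'(Z,s;\phi_0)=E(Z,s;\phi_0)$. The function $\Delta(s)E(Z,s;\phi_0)$ has no pole at $s_0$, because none of its Fourier coefficients has one. By \eqref{eq:coeff}, its value there is $c_0G_{\kappa,\psi}$, which is thus a convergent series and holomorphic in $Z$. For all $s$, the series $E(Z,s;\phi_0)$ has weight $\kappa$ and character $\psi$ under $\Gamma_0(N)$. It is a Hecke eigenfunction outside $N$, since it comes from the spherical vector at each $l\nmid N$. Both properties pass to $G_{\kappa,\psi}$. Holomorphy at the cusps follows from Koecher's principle if $n>1$, and from the polynomial growth of the coefficients if $n=1$.

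\smallskip
(II) The function $\phi=\mathbf{M}(s)\phi_0$ lies in $I(\overline\psi)$. It inherits from $\phi_0$ the rule
\begin{equation}\label{eq:right}
\phi\bigl(C\,{}^tV,(CS+D)V^{-1}\bigr)=\psi(\det V)\,\phi(C,D)\qquad(V\text{ invertible},\ S={}^tS).
\end{equation}
We claim that $\phi(C,D)\ne0$ forces $C=0$ over $\Z/N\Z$.

There is a symmetric $S$ with $CS+D$ invertible. Indeed, it is enough to find one modulo each prime dividing $N$. There we may normalize $C=1_j\oplus0$. Then $D=\left[\begin{smallmatrix}D_1&D_2\\0&D_4\end{smallmatrix}\right]$ with $D_1$ symmetric and $D_4$ invertible, and $S=(1_j-D_1)\oplus0$ works. So we may assume that $D=1_n$, and then $C$ is symmetric.

For a scalar $\tau$ and a column vector $w$, put $B=\tau\,w\,{}^tw$, $V=1_n+CB$ and $S=2B+BCB$. Then
\[
C\,{}^tV=VC,\qquad CS+1_n=V^2,\qquad \det V=1+\tau\,{}^twCw.
\]
Whenever $\det V$ is a unit, the left side of \eqref{eq:right} is $\phi(VC,V)=\overline\psi(\det V)\phi(C,1_n)$, and so $\psi^2(\det V)=1$. Thus $\psi^2$ is trivial on the units congruent to $1$ modulo ${}^twCw$. As $\psi^2$ is primitive, ${}^twCw=0$ for every $w$. As $N$ is odd, $C=0$. This proves the claim.

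Consequently $\phi(C,D)$ equals $c(s)\overline\psi(\det D)$ for $C=0$ and vanishes elsewhere, where $c(s)=\phi(0_n,1_n)$. By Fact \ref{fact:langlands} and the case $T=0$ of \eqref{eq:coeff}, $\Delta(s)c(s)$ tends to $c_0A_{\kappa,\psi}(0)$ as $s\to s_0$. The functional equation now gives
\[
\Delta(s)E(Z,s;\phi_0)\big|_{s=s_0}=c_0\,E^{(n)}_{\kappa,\psi}(Z).
\]
For $N>1$, the left side is $c_0G_{\kappa,\psi}$ and we are done.

For $N=1$ there are also terms with $Cw=0$ for some $w\ne0$. Such a term is invariant under $x\mapsto x+\tau w\,{}^tw$ for all real $\tau$, so it contributes nothing at $T>0$. Hence \eqref{eq:coeff} gives the asserted coefficients for $T>0$, in every genus. For $T=T'\oplus0$, divide the $T$-th coefficient by the constant term. The quotient is the same in genus $n$ as in genus $r$: for $G_{\kappa,\psi}$ by \eqref{eq:Z}, and for $E^{(n)}_{\kappa,\psi}$ by Siegel's $\Phi$-operator \cite[\S5]{Kl}. The constant terms agree, so the proof is complete.
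\end{proof}

\begin{rem}\label{rem:credit1}
Part (II) is well known for $N=1$ and is due to Takemori \cite{Ta} for $N>1$. Evaluation at $s_0$ goes back to Shimura \cite{S2} and Feit \cite{Fe}. The calculation leading to \eqref{eq:coeff}, including the count of poles and the use of the trivial zero, is made in \cite[\S2]{BGK} for odd prime level and $\psi^2$ trivial. Normalizing by $\Delta(s)$ alone makes the explicit functional equation used there unnecessary, and allows any $\psi$.
\end{rem}

\section{The operator $U_p$ and the Siegel series}

Fix a prime $p$. For a function $f$ of $T$, put $(Uf)(T)=f(pT)$. The generalized Atkin operator is
\[
\sum_TA(T)\,\bq^T\ \Big|\ U_{p,n}=\sum_T(UA)(T)\,\bq^T .
\]
If $p\mid N$, it preserves $\mathscr{M}_\kappa(\Gamma_0(N),\psi)$ and commutes with the Hecke operators prime to $N$ (see \cite{AZ,Bo}).

Replacing $T$ by $pT$ changes neither $r$ nor $\xi_T$. For $l\ne p$ it does not change $b_l$, as the substitution $R\mapsto p^{-1}R$ shows, and hence it does not change $F_l$. So \eqref{eq:Z} gives
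\begin{equation}\label{eq:inv}
A_{\kappa,\psi}(pT)=A_{\kappa,\psi}(T)\qquad\text{if }p\mid N.
\end{equation}

To describe the factor at $p$, put $\lambda_j=p^{j(2n-j+1)/2}X^j$ and
\[
\mathcal{R}(X,Y)=\prod_{j=1}^n(Y-\lambda_j),\qquad
\mathcal{P}(X)=(1-p^nX)\prod_{i=1}^{[n/2]}(1-p^{2n-2i+1}X^2)=Q_p(0;X)^{-1}.
\]
In the notation of \cite{Kaw}, $\mathcal{R}(X,Y)$, $\mathcal{R}(X,1)$ and $\mathcal{P}(X)$ are $\widetilde{\mathcal{R}}_p^{(n)}(X,Y)$, $\mathcal{R}_p^{(n)}(X,1)$ and $\mathcal{P}_p^{(n)}(X,1)$.

\begin{lem}\label{lem:key}
The function $\mathcal{R}(X,U)\,b_p(\,\cdot\,;X)$ is constant on $\Sym_n^*(\Z)$. Consequently, for every $T$,
\begin{equation}\label{eq:key}
\bigl(\mathcal{R}(X,U)\,Q_p\bigr)(T;X)=\frac{\mathcal{R}(X,1)}{\mathcal{P}(X)}.
\end{equation}
\end{lem}

\begin{proof}
For $R\in\Sym_n(\Q_p)/\Sym_n(\Z_p)$, let $d(R)$ be the number of non-integral elementary divisors of $R$. This is the number of cyclic factors of $(\Z_p^n+\Z_p^nR)/\Z_p^n$, so
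\[
v(R)=v(pR)+d(R).
\]
Let $f_j(T)$ be the part of the sum $b_p(T;X)$ in which $d(R)=j$. Then $b_p=f_0+\dots+f_n$ and $f_0=1$.

Fix $R$ with $d(R)=i$. We count the classes $R'$ with $pR'=R$ and $d(R')=j$. By Jordan splitting, which holds also for $p=2$, a change of basis in $\GL(n,\Z_p)$ lets us represent $R$ by $R_1\oplus0_{n-i}$ with $R_1^{-1}\equiv0\bmod p$. The classes with $pR'=R$ are
\[
R'=\frac1p\begin{bmatrix}R_1+S_1&S_2\\ {}^tS_2&S_3\end{bmatrix},\qquad
\begin{bmatrix}S_1&S_2\\ {}^tS_2&S_3\end{bmatrix}\in\Sym_n(\Z_p)\bmod p.
\]
We still have $(R_1+S_1)^{-1}\equiv0\bmod p$. So integral row and column operations clear $S_2$ and ${}^tS_2$ without changing $S_3$ modulo $p$. It follows that
\[
d(R')=i+\mathrm{rank}(S_3\bmod p).
\]
The required count is therefore a number $m_{ij}$ that does not depend on $R$. It is zero for $j<i$. For $j=i$ we need $S_3\equiv0$, while $S_1$ and $S_2$ are free, so $m_{jj}=p^{j(j+1)/2+j(n-j)}=p^{j(2n-j+1)/2}$.

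Grouping the terms of $f_j(pT)$ according to $R=pR'$, we obtain
\[
Uf_j=X^j\sum_{i\le j}m_{ij}f_i=\lambda_jf_j+X^j\sum_{i<j}m_{ij}f_i .
\]
Thus $U-\lambda_j$ maps the $\Z[X]$-span of $f_0,\dots,f_j$ into that of $f_0,\dots,f_{j-1}$. Applying this for $j=n,\dots,1$ shows that $\mathcal{R}(X,U)b_p$ is a multiple of $f_0=1$, which is the first assertion.

Since $\gamma_p$ does not depend on $T$, the left side of \eqref{eq:key} is also constant. At $T=0$ the operator $U$ acts trivially, so the constant is $\mathcal{R}(X,1)Q_p(0;X)$.
\end{proof}

\begin{rem}\label{rem:credit2}
For nondegenerate $T$, the $\lambda_j$ occur in the denominator of $\sum_mF_p(p^mT;X)Y^m$ found in \cite{Ki2,BS}. For odd $p$, the $f_j$ are, up to numbering, Gunji's ramified Siegel series with trivial character. The triangularity above is the local form of that of $U_{p,n}$ on Eisenstein series of level $p$ (see \cite{G1}, and compare \cite{Bo}). Gunji diagonalizes that action, and notes that the transition coefficients are values at zero matrices \cite[\S2]{G2}. The proof above needs neither the off-diagonal entries nor the eigenvectors.
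\end{rem}

\section{The semi-ordinary $p$-stabilization and its interpolation}

From now on, $\chi$ is an admissible character modulo $M$, and $p$ is any prime not dividing $M$.

\begin{thm}[{\cite[Theorem 4.2]{Kaw}}]\label{thm:stab}
Let $\kappa>n+1$ and $\chi(-1)=(-1)^\kappa$. Put $x_p=\chi(p)p^{\kappa-n-1}$ and
\[
(E^{(n)}_{\kappa,\chi})^*=\frac{\mathcal{P}(x_p)}{\mathcal{R}(x_p,1)}\cdot E^{(n)}_{\kappa,\chi}\,\big|\,\mathcal{R}(x_p,U_{p,n}).
\]
\begin{itemize}
\item[(I)] This is a Hecke eigenform in $\mathscr{M}_\kappa(\Gamma_0(Mp),\chi)$, with the same eigenvalues as $E^{(n)}_{\kappa,\chi}$ outside $Mp$.
\item[(II)] It is fixed by $U_{p,n}$. Its coefficient at $T\ge0$ is
\[
2^{-\delta(r)}L^{\{p\}}(1-\kappa+r/2,\xi_T\chi)\prod_{i=[r/2]+1}^{[n/2]}L^{\{p\}}(1-2\kappa+2i,\chi^2)\prod_{l\ne p}F_l(T';\chi(l)l^{\kappa-r-1}),
\]
where the first $L$-value is absent for odd $r$.
\end{itemize}
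\end{thm}

\begin{proof}
Since $|x_p|>1$, neither $\mathcal{R}(X,1)$ nor the denominator of any $Q_p(T;X)$ vanishes at $x_p$. Part (I) holds because $E^{(n)}_{\kappa,\chi}$ is a Hecke eigenform and $U_{p,n}$ commutes with the Hecke operators prime to $Mp$.

Let $\chi^*$ be $\chi$ regarded modulo $Mp$. By Proposition \ref{prop:exp}\,(II) and \eqref{eq:Z}, the $T$-th coefficient of $E^{(n)}_{\kappa,\chi}$ is
\[
Q_p(T;x_p)\cdot A_{\kappa,\chi^*}(T).
\]
The second factor is unchanged by $T\mapsto pT$, by \eqref{eq:inv}. The operator $\mathcal{P}(x_p)\mathcal{R}(x_p,1)^{-1}\mathcal{R}(x_p,U)$ turns the first factor into $1$, by \eqref{eq:key}. Hence
\begin{equation}\label{eq:star}
(E^{(n)}_{\kappa,\chi})^*=G_{\kappa,\chi^*}.
\end{equation}
Together with \eqref{eq:inv}, this is (II).
\end{proof}

Let $\Lambda=\Z_p[\chi][[X]]$, and let $\mathcal{L}$ be its field of fractions. We use the Kubota--Leopoldt $L$-function in Iwasawa's form.

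\begin{fact}[{\cite[\S6]{Iw}; \cite[\S7.2]{Wa}}]\label{fact:KL}
Let $\theta$ be an even Dirichlet character with values in $\Z_p[\chi]$ whose conductor is not divisible by $p\bp$. There is $\Psi(\theta;X)\in2X^{-1}\Lambda$ such that
\[
\Psi(\theta;\varepsilon(u)u^k-1)=L(1-k,\theta\omega^{-k}\varepsilon)
\]
for all integers $k\ge2$ and all characters $\varepsilon$ of $1+\bp\Z_p$ of finite order.
\end{fact}

By our conventions, the right side has no Euler factor at $p$. Imprimitive $\theta$ are allowed, since removing an Euler factor at $l\ne p$ multiplies $\Psi$ by an element of $\Lambda$. For $p=2$ we also need the characters $\theta\chi_8$, where $\chi_8=\bigl(\frac{8}{\cdot}\bigr)$. As $\chi_8$ is the character $\varepsilon$ with $\varepsilon(u)=-1$, the element
\[
\Psi(\theta\chi_8;X):=\Psi(\theta;-X-2)\in2(X+2)^{-1}\Lambda
\]
has the same interpolation property.

Put $X_j=u^{-j}(1+X)-1$ and
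\[
\mathcal{B}^{(n)}(X)=X\prod_{i=1}^{[n/2]}X_i^2(X_i+2).
\]
Fix an integer $a$ with $0\le a<\varphi(\bp)$ such that $\chi\omega^a$ is even (see Remark \ref{rem:range}).

\begin{thm}[{\cite[Theorem 4.4]{Kaw}}]\label{thm:interp}
There is a formal series $\mathcal{E}^{(n)}_{\chi\omega^a}(X)=\sum_{T\ge0}\mathcal{A}(T;X)\,\bq^T$ over $\mathcal{L}$ such that $\overline{\mathcal{E}}{}^{(n)}_{\chi\omega^a}:=\mathcal{B}^{(n)}\mathcal{E}^{(n)}_{\chi\omega^a}$ has coefficients in $\Lambda$, and
\[
\mathcal{E}^{(n)}_{\chi\omega^a}(u^\kappa-1)=(E^{(n)}_{\kappa,\chi})^*\qquad\text{for all }\kappa>n+1\text{ with }\kappa\equiv a\bmod\varphi(\bp).
\]
\end{thm}

\begin{proof}
For $l\ne p$, define $\sigma_l\in\Z_p$ by $l=\omega(l)u^{\sigma_l}$. Put
\begin{align*}
\mathcal{A}(T;X)={}&2^{-\delta(r)}\,\Psi(\xi_T\chi\omega^{a-r/2};X_{r/2})\prod_{i=[r/2]+1}^{[n/2]}\Psi\bigl(\chi^2\omega^{2a-2i};X_i(X_i+2)\bigr)\\
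&\times\prod_{l\ne p}F_l\bigl(T';\chi\omega^a(l)\,l^{-r-1}(1+X)^{\sigma_l}\bigr),
\end{align*}
omitting the first $\Psi$ for odd $r$. This is \cite[(14)]{Kaw}, with $\chi$ corrected to $\chi^2$ in the product over $i$. All the characters are even, because $\xi_T(-1)=(-1)^{r/2}$ for $T\ge0$ of even rank.

There are at least $\delta(r)$ factors $\Psi$. Each supplies a factor $2$, so $2^{-\delta(r)}$ is absorbed. The denominators are the $X_i(X_i+2)$ with $i>[r/2]$ and, for even $r$, one of $X_{r/2}$ and $X_{r/2}+2$. The last occurs only if $p=2$ and $r>0$. Their product divides $\mathcal{B}^{(n)}$, so $\mathcal{B}^{(n)}\mathcal{A}(T;X)\in\Lambda$.

Now let $\kappa>n/2+1$ be any integer, let $\varepsilon$ have finite order, and set $X=\varepsilon(u)u^\kappa-1$. Then $\mathcal{B}^{(n)}(X)\ne0$, and
\[
X_j=\varepsilon(u)u^{\kappa-j}-1,\qquad X_i(X_i+2)=\varepsilon^2(u)u^{2\kappa-2i}-1,\qquad (1+X)^{\sigma_l}=\varepsilon\omega^{-\kappa}(l)\,l^\kappa .
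\]
Comparing with \eqref{eq:Z} factor by factor, we find
\begin{equation}\label{eq:spec}
\mathcal{E}^{(n)}_{\chi\omega^a}(\varepsilon(u)u^\kappa-1)=G_{\kappa,\chi\omega^{a-\kappa}\varepsilon}.
\end{equation}
If $\varepsilon=1$ and $\kappa\equiv a\bmod\varphi(\bp)$, the character on the right is $\chi^*$, and \eqref{eq:star} finishes the proof.
\end{proof}

\section{The $\Lambda$-adic Siegel Eisenstein series}

We keep $\chi$, $p$ and $a$ as in \S4.

\begin{thm}[{cf.\ \cite[Theorems 5.1, 5.2 and 5.4]{Kaw}}]\label{thm:family}
Let $\kappa>n/2+1$ be an integer, and let $\varepsilon$ be a character of $1+\bp\Z_p$ of order $p^m$. Put $\psi=\chi\omega^{a-\kappa}\varepsilon$ and $X_{\kappa,\varepsilon}=\varepsilon(u)u^\kappa-1$. Then
\[
\overline{\mathcal{E}}{}^{(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})\in\mathscr{M}_\kappa(\Gamma_0(M\bp p^m),\psi)
\]
is a non-zero Hecke eigenform with $U_{p,n}$-eigenvalue $1$. If $\kappa>n+1$, then
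\[
\overline{\mathcal{E}}{}^{(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})=\mathcal{B}^{(n)}(X_{\kappa,\varepsilon})\times
\begin{cases}
(E^{(n)}_{\kappa,\chi})^*&\text{if $\omega^{a-\kappa}\varepsilon$ is trivial},\\[1mm]
E^{(n)}_{\kappa,\psi}&\text{if $p$ is odd and $\omega^{2a-2\kappa}\varepsilon^2$ is non-trivial}.
\end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{eq:spec}, the specialization is the non-zero multiple $\mathcal{B}^{(n)}(X_{\kappa,\varepsilon})\,G_{\kappa,\psi}$, where $\psi$ has modulus $N=M\bp p^m>1$. The first assertion follows from Proposition \ref{prop:exp}\,(I) and \eqref{eq:inv}. The first case of the formula is \eqref{eq:star}. In the second case, $\omega^{2a-2\kappa}\varepsilon^2$ has conductor $p^{m+1}$. So $\psi$ is admissible, and Proposition \ref{prop:exp}\,(II) applies.
\end{proof}

\begin{rem}\label{rem:range}
The evenness of $\chi\omega^a$ is implicit in \cite{Kaw}. It is the condition $\psi(-1)=(-1)^\kappa$ under which the Eisenstein series are defined. For odd $\chi\omega^a$ there is nothing to interpolate, and one takes the zero series.

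The range $\kappa>n(n+1)/2$ of \cite[Theorem 5.4]{Kaw} is contained in ours. It implies $\kappa>n+1$ except when $(n,\kappa)=(1,2)$. In that case the defining sum does not converge absolutely, and $E^{(1)}_{2,\psi}$ means the $q$-series \eqref{eq:genus1} for $\psi$, which is $G_{2,\psi}$. The proof of \eqref{eq:star} then applies unchanged, since $1-px_p\ne0$. So the last formula of Theorem \ref{thm:family} holds in this case too.
\end{rem}

\begin{thebibliography}{BGK}
\bibitem[AZ]{AZ} A.\,N. Andrianov and V.\,G. Zhuravl\"ev, \textit{Modular forms and Hecke operators}, Transl. Math. Monogr. 145, Amer. Math. Soc., 1995.
\bibitem[BPS]{BPS} S. Bijakowski, V. Pilloni and B. Stroh, \textit{Classicit\'e de formes modulaires surconvergentes}, Ann. of Math. \textbf{183} (2016), 975--1014.
\bibitem[B\"o]{Bo} S. B\"ocherer, \textit{On the Hecke operator $U(p)$}, with an appendix by R. Schmidt, J. Math. Kyoto Univ. \textbf{45} (2005), 807--829.
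\bibitem[BGK]{BGK} S. B\"ocherer, K. Gunji and T. Kikuta, \textit{On Siegel--Eisenstein series of level $p$ and their $p$-adic properties}, arXiv:2505.06956.
\bibitem[BS]{BS} S. B\"ocherer and F. Sato, \textit{Rationality of certain formal power series related to local densities}, Comment. Math. Univ. St. Paul. \textbf{36} (1987), 53--86.
\bibitem[Fe]{Fe} P. Feit, \textit{Poles and residues of Eisenstein series for symplectic and unitary groups}, Mem. Amer. Math. Soc. \textbf{61} (1986), no. 346.
\bibitem[G1]{G1} K. Gunji, \textit{On the functional equations of Siegel Eisenstein series of an odd prime level $p$}, arXiv:2306.10696.
\bibitem[G2]{G2} K. Gunji, \textit{Recursion formulas for the Fourier coefficients of Siegel Eisenstein series of an odd prime level}, arXiv:2504.17245.
\bibitem[Hi]{Hi} H. Hida, \textit{Elementary theory of $L$-functions and Eisenstein series}, Cambridge Univ. Press, 1993.
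\bibitem[Ik]{Ik} T. Ikeda, \textit{On the functional equation of the Siegel series}, J. Number Theory \textbf{172} (2017), 44--62.
\bibitem[Iw]{Iw} K. Iwasawa, \textit{Lectures on $p$-adic $L$-functions}, Ann. of Math. Stud. 74, Princeton Univ. Press, 1972.
\bibitem[Kat]{Kat} H. Katsurada, \textit{An explicit formula for Siegel series}, Amer. J. Math. \textbf{121} (1999), 415--452.
\bibitem[Kaw]{Kaw} H. Kawamura, \textit{A semi-ordinary $p$-stabilization of Siegel Eisenstein series for symplectic groups and its $p$-adic interpolation}, arXiv:1207.0198. Numbering follows the version dated August 20, 2018. See also arXiv:2302.13009.
\bibitem[Ki1]{Ki1} Y. Kitaoka, \textit{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.
\bibitem[Ki2]{Ki2} Y. Kitaoka, \textit{Local densities of quadratic forms and Fourier coefficients of Eisenstein series}, Nagoya Math. J. \textbf{103} (1986), 149--160.
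\bibitem[Kl]{Kl} H. Klingen, \textit{Introductory lectures on Siegel modular forms}, Cambridge Univ. Press, 1990.
\bibitem[La]{La} R.\,P. Langlands, \textit{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.
\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \textit{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Pi]{Pi} V. Pilloni, \textit{Sur la th\'eorie de Hida pour le groupe $\mathrm{GSp}_{2g}$}, Bull. Soc. Math. France \textbf{140} (2012), 335--400.
\bibitem[Se]{Se} J.-P. Serre, \textit{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, Springer, 1973, 191--268.
\bibitem[S1]{S1} G. Shimura, \textit{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982), 269--302.
\bibitem[S2]{S2} G. Shimura, \textit{On Eisenstein series}, Duke Math. J. \textbf{50} (1983), 417--476.
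\bibitem[S3]{S3} G. Shimura, \textit{Euler products and Fourier coefficients of automorphic forms on symplectic groups}, Invent. Math. \textbf{116} (1994), 531--576.
\bibitem[Ta]{Ta} S. Takemori, \textit{Siegel Eisenstein series of degree $n$ and $\Lambda$-adic Eisenstein series}, J. Number Theory \textbf{149} (2015), 105--138.
\bibitem[Wa]{Wa} L.\,C. Washington, \textit{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
\bibitem[Wi]{Wi} A. Wiles, \textit{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.
\end{thebibliography}

\end{document}
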